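\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title[Diameter with a Generator of Small Support]{Diameter of the Symmetric Group with a Generator of Small Support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a generating set of $S_n$ or $A_n$ contains a permutation
that moves exactly $k$ points, where $2\leq k\leq(1/3-\delta)n$.  We
prove that the diameter of the Cayley graph is at most
$n^2(\sqrt n+k)$, up to a power of $\log n$, however many other
generators there are.  This improves the $n^{7+o(1)}$ bound of Babai,
Beals, and Seress.  For $k\leq\sqrt n$ the bound is $n^{5/2+o(1)}$,
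which improves the usual cubic bound even when the generator is a
transposition.
\end{abstract}
\maketitle

\section{Introduction}

\citet{bbs} discovered that a single generator with many fixed points
forces a Cayley graph of the symmetric group to have polynomial
diameter.  Their argument is now a standard last step in diameter
bounds for permutation groups.  This article concerns the degree of
the polynomial.

Let $G$ be $S_n$ or $A_n$, and let $S$ generate $G$.  Write $\ell(g)$
for the length of the shortest word in $S\cup S^{-1}$ that represents
$g$, so that
$$\diam(G,S)=\max_{g\in G}\ell(g).$$
The support of a permutation is the set of points that it moves.

The adjacent transpositions give diameter $\binom n2$, and the
generators $(1\,2)$ and $(1\,2\,\cdots\,n)$ also give diameter of order
$n^2$.  It is a folklore conjecture that no generating set does worse
than order $n^2$; \citet{df} proved this when all the generators are
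cycles of bounded length.  For arbitrary generating sets, Babai's
conjecture \citep{bs} asks for a polynomial bound.  \citet{hs} obtained
a quasipolynomial one, and a bound $n^C$ has recently been obtained by
\citet{bhk}.  (We know this last result only from a quoted statement,
in which $C$ is not specified.)  When one nonidentity generator moves at
most $(1/3-\delta)n$ points, \citet{bbs} give the exponent $7+o(1)$.
\citet{bghhss} allow it to move $0.63n$ points, with exponent $78$.

The usual way to bound the diameter is to find a short word for a
transposition or a $3$-cycle, and then to multiply together about $n$
of its conjugates.  The $3$-cycle is found by repeatedly taking the
commutator of a permutation with a random conjugate of itself, which
shrinks the support.  Even if $S$ already contains a transposition, this
approach gives only $O(n^3)$: each conjugating word has to steer a pair
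of points through a graph with about $n^2$ vertices.

To do better we need single words that do the work of many $3$-cycles,
and there are two difficulties.  The first is that a conjugating word
must now scatter many pairs at once.  A long random word does this, and
the Carne--Varopoulos inequality lets us replace it by a much shorter
one.  But the standard estimate for how long the random word must be is
proportional to the number of generators, which can be of order $n$.
We remove this factor by showing that when many generators are needed,
the graph on pairs is covered by correspondingly few small balls.

The second difficulty is that the commutator construction gives a long
word for the $3$-cycle.  We therefore measure a permutation by how far
it displaces a certain test function supported on a ball in the Cayley
graph.  In this measure a random word of length $t$ has size only
$\sqrt t$ times the bound for a generator.  If many disjoint $3$-cycles
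are each small in this sense, then a Metropolis chain shows that all
their products have short words.

Combining these ideas with a routing argument gives the following.

\begin{theorem}\label{thm:main}
For each $\delta>0$ there is a constant $C$ with the following
property.  Let $S$ generate $G=S_n$ or $A_n$, and suppose that some
element of $S$ moves exactly $k$ points, where
$2\leq k\leq(1/3-\delta)n$.  Then
$$\diam(G,S)\leq C\,n^2\big(\sqrt n+k\big)\log^{11}n.$$
\end{theorem}

The exponent is $5/2$ for $k\leq\sqrt n$, and is at most $3$ in the
whole range.  We do not reach the conjectured exponent $2$.

\section{Randomizing the Pairs}
\label{sec:pairs}

Permutations act on the right, and $a^h=h^{-1}ah$.  Implied constants
depend only on $\delta$, and we may assume that $n$ is large.  A
\emph{pair} is an ordered pair of distinct points, and $N=n(n-1)$ is
the number of pairs.  The \emph{pair graph} joins $p$ to $ps$ for each
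pair $p$ and each $s\in S$.  It is connected, since $G$ is doubly
transitive.

Fix a minimal subset $S_0\subseteq S$ that generates a transitive
group, and let $d=|S_0|$.

\begin{lemma}\label{lem:net}
There is a set $Z$ of pairs, with
$$|Z|\leq\min\Big(n,\ \frac{10n\log n}{d}\Big),$$
such that every pair can be moved into $Z$ by a word of length at most
$2n$ in $S_0\cup S_0^{-1}$.
\end{lemma}

\begin{proof}
The pairs with a given first coordinate form a suitable set of size
less than $n$, so it remains to achieve the second bound.

Start from the empty set and add elements of $S_0$ one at a time, each
time making the number of orbits on points as small as possible.  Let
$b_j$ be the number of orbits after $j$ steps.  This number strictly
decreases until it reaches $1$, and by minimality that takes exactly
$d$ steps.  Since $b_0=n$, there is a $j<d$ with
$b_{j+1}/b_j\geq n^{-1/d}\geq1-(\log n)/d$.  Put $b=b_j$ and
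$\kappa=b_j-b_{j+1}$, so that
$$1\leq\kappa\leq\frac{b\log n}{d}.$$

Consider the $b$ orbits at stage $j$.  Say that $s$ disturbs the orbit
$O$ if $Os\neq O$.  Adding $s$ merges each orbit that it disturbs with
at least one other, so by the greedy choice, no $s\in S_0$ disturbs
more than $2\kappa$ orbits.

Join $O$ to $O'$ by an edge labelled $s\in S_0$ whenever $Os$ meets
$O'$, and choose a spanning tree of the resulting connected graph.
There are at most $2\kappa b$ ways to choose a tree edge and an orbit
that its label disturbs.  At least $b/2$ orbits have size at most
$2n/b$, so one of these, say $O$, is disturbed by the labels of at most
$4\kappa$ tree edges.  Let $T=\{s\in S_0:Os=O\}$.  This set contains the
first $j$ chosen generators and the labels of all but at most $4\kappa$
tree edges.  Hence $\langle T\rangle$ has at most
$4\kappa+1\leq5\kappa$ orbits.  Let $Y$ contain one point from each of
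them.

Take $Z$ to be the set of pairs in $O\times Y$.  Then
$|Z|\leq10\kappa n/b\leq10n(\log n)/d$.  Given any pair, we can move its
first point into $O$ in fewer than $n$ steps.  We can then move its
second point into $Y$ in fewer than $n$ steps from $T\cup T^{-1}$,
during which the first point stays in $O$.
\end{proof}

In the next lemma the factor $1/d$ in the size of $Z$ cancels the cost
of choosing among $d$ generators.  The proof is the familiar path
argument for spectral gaps; see \citep{ds}.

\begin{lemma}\label{lem:pairs}
There are a symmetric probability distribution $\mu$ on
$S\cup S^{-1}\cup\{1\}$ and an integer $t_0=O(n^4\log^2n)$ such that the
product $X$ of $t_0$ independent samples from $\mu$ satisfies
\begin{equation}\label{eq:uniform}
\big|\Pr[pX=q]-1/N\big|\leq n^{-3}\qquad\text{for all pairs $p,q$.}
\end{equation}
\end{lemma}

\begin{proof}
Assign each pair to an element of $Z$ that it can reach as in
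Lemma~\ref{lem:net}.  This divides the pairs into at most $|Z|$ classes.
Contract each class in the pair graph and take a spanning tree of the
result.  Its edges come from a set $S_1\subseteq S$ of fewer than $n$
generators.  Let $\mu$ give weight $1/(8d)$ to each of $s$ and $s^{-1}$
for $s\in S_0$, and weight $1/(8n)$ to each of $s$ and $s^{-1}$ for
$s\in S_1$, adding weights when elements coincide.  The remaining
weight, at least $1/2$, goes to the identity.  The induced transition
matrix $P$ on pairs is symmetric and has nonnegative eigenvalues.

By following the tree, we can join any two pairs by a path with at most
$4n|Z|$ steps from $S_0^{\pm1}$ and at most $|Z|$ steps from
$S_1^{\pm1}$.  After erasing loops, the sum of $1/P(p,p')$ over the steps
$(p,p')$ of this path is at most
$$32nd|Z|+8n|Z|\leq\rho,\qquad\text{where }\rho=320n^2\log n+8n^2.$$
A real unit eigenvector $\phi$ orthogonal to the constants takes both
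signs and has an entry of absolute value at least $1/n$.  So two of its
entries differ by at least $1/n$.  If its eigenvalue is $\lambda$, then
Cauchy--Schwarz along the path between them gives
$$1-\lambda=\sum_{\{p,p'\}}P(p,p')\big(\phi(p)-\phi(p')\big)^2
\geq\frac1{\rho n^2}.$$
Thus $|P^t(p,q)-1/N|\leq e^{-t/(\rho n^2)}$, and we take
$t_0=\lceil3\rho n^2\log n\rceil$.
\end{proof}

From now on $X$ denotes this random permutation.  The inequality of
\citet{carne} and \citet{varopoulos} says that if a Markov chain has a
symmetric transition matrix, then the probability of going in $t$ steps
between two given states at graph distance $D$ is at most
$2e^{-D^2/(2t)}$.  Applied to the walk on $G$, it gives
$\Pr[X=g]\leq2e^{-\ell(g)^2/(2t_0)}$.  Summing over $g$, we find that
\begin{equation}\label{eq:short}
\Pr[\ell(X)>L]\leq\frac2{n!},\qquad\text{where }
L=2\sqrt{t_0\log n!}=O(n^{5/2}\log^{3/2}n).
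\end{equation}

\section{The Word Length Lemma}
\label{sec:test}

Let $0<\eps\leq1$ be a parameter, to be chosen in
Lemma~\ref{lem:cells}; no implied constant will depend on it.  Put
$$R=\Big\lceil\frac{4\log n!}{\eps}\Big\rceil,\qquad
f(g)=\max\big(e^{\eps(R-\ell(g))/4}-1,\ 0\big).$$
This is the usual kind of test function for relating volume growth to
the spectrum \citep{brooks}.  It vanishes outside the ball of radius
$R$.  Writing $|\cdot|_2$ for the norm in $\ell^2(G)$, define
$$\|h\|=\frac{|f(\,\cdot\,h)-f|_2}{|f|_2}\qquad(h\in G).$$
Then $\|h^{-1}\|=\|h\|$ and $\|gh\|\leq\|g\|+\|h\|$.  Multiplying the
argument by a generator changes $f+1$ by a factor of at most
$e^{\eps/4}\leq1+\eps/2$.  Also $f(1)\geq n!-1\geq\sqrt{|G|}$, so
$|f+1|_2\leq2|f|_2$.  Therefore $\|s\|\leq\eps$ for $s\in S$, and
$\|h\|\leq\eps\,\ell(h)$ for all $h$.

The following lemma converts bounds on $\|\cdot\|$ back into bounds on
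word length.  Its cost grows only logarithmically with the number of
factors.

\begin{lemma}\label{lem:length}
Let $Q=H_1\times\dots\times H_m$ be a subgroup of $G$, with $m\leq n$.
Suppose that $\|h\|\leq1/2$ for every $i$ and every $h\in H_i$.  Then
every $q\in Q$ has $\ell(q)=O(R\log n)$.
\end{lemma}

\begin{proof}
Let $\nu=f^2/|f|_2^2$, a probability distribution on the ball of radius
$R$.  By Cauchy--Schwarz, every $h\in G$ satisfies
$$\sum_g\min\big(\nu(g),\nu(gh)\big)
=1-\frac12\sum_g|\nu(g)-\nu(gh)|\geq1-\|h\|.$$

Write $q=q_1\cdots q_m$ with $q_i\in H_i$.  Sample $g_0$ from $\nu$, and
for $i=1,\dots,m$ make the following Metropolis step.  Choose $h$ to be
$q_i$ or $q_i^{-1}$ by a fair coin.  Set $g_i=g_{i-1}h$ with probability
$\min(1,\nu(g_{i-1}h)/\nu(g_{i-1}))$, and otherwise set $g_i=g_{i-1}$.
Each step is reversible with respect to $\nu$, so every $g_i$ has
distribution $\nu$.  By the inequality above, $g_i=g_{i-1}q_i$ with
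probability at least $1/4$.

The element $w=g_0^{-1}g_m$ lies in $Q$, and $\ell(w)\leq2R$.  Its
$i$th coordinate is trivial when $q_i$ is, and equals $q_i$ with
probability at least $1/4$.  So for some outcome, $w^{-1}q$ has at most
$3/4$ as many nontrivial coordinates as $q$.  Repeat with $w^{-1}q$ in
place of $q$.  After $O(\log n)$ rounds we reach the identity.
\end{proof}

To bound $\|\cdot\|$ on random words we use the inequality behind
Markov type \citep{ball}.  If $\xi_t$ is a finite Markov chain with
symmetric transition matrix $K$ and a uniform starting state, and $F$
is a real function, then
\begin{equation}\label{eq:type}
\E\big[(F(\xi_t)-F(\xi_0))^2\big]
\leq t\;\E\Big[\sum_\eta K(\xi_0,\eta)\big(F(\eta)-F(\xi_0)\big)^2\Big].
\end{equation}
This follows by expanding $F$ in eigenvectors and using
$1-\lambda^t\leq t(1-\lambda)$.  It also holds in continuous time, with
$K$ a symmetric matrix of jump rates, since
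$1-e^{-\lambda t}\leq\lambda t$.  Taking $F=f$ and the walk on $G$ with
steps $\mu$, we get
\begin{equation}\label{eq:X}
\E\|X\|\leq\eps\sqrt{t_0}=O(\eps\,n^2\log n).
\end{equation}

\section{Shrinking the Support}
\label{sec:shrink}

Our next aim is a $3$-cycle $c$ with $\|c\|$ small.  When $k$ is much
less than $n$, conjugating by $X$ is wasteful.  We only need a
conjugator that fixes one point and spreads each other point over a
large multiple of $k$ places.  We get one by lifting a walk on points
to a walk on pairs.

\begin{lemma}\label{lem:stabilizer}
Let $x$ be a point, and let $1\leq M\leq(n-1)/2$.  There is a random
$h\in G$ fixing $x$ such that $\E\|h\|\leq8\eps nM$ and
$\Pr[yh=z]\leq1/M$ for all points $y,z\neq x$.
\end{lemma}

\begin{proof}
Consider the graph on points with an edge from $v$ to $vs$, labelled
$s$, for each point $v$ and each $s\in S$; loops are allowed.  Such an
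edge lifts to the edges from $(v,y)$ to $(vs,ys)$ in the pair graph.
The lifts of a spanning tree form $n-1$ components.  Since the pair
graph is connected, we can add at most $n-2$ edges to the tree to
obtain a subgraph $\Gamma$, with fewer than $2n$ edges, whose lift is
connected.

Run a continuous-time walk on $\Gamma$ from a uniform point $v$,
crossing each edge in each available direction at rate $1$.  (A loop
has two directions, and crossing an edge backwards reads the inverse
of its label.)  Let $W$ be the product of the labels read by time
$t=9n^2M^2$.  The chain on $G\times\{1,\dots,n\}$ that jumps from $(g,v)$
to $(gs,vs)$ when $s$ is read has symmetric rates, and its mean total
jump rate is at most $4$.  Applying \eqref{eq:type} with $F(g,v)=f(g)$
gives $\E\|W\|^2\leq4t\eps^2$, so $\E\|W\|\leq6\eps nM$.

The lifted walk on pairs also has symmetric rates, which are at least
$1$ on the edges of a connected graph.  Its transition matrix $K_t$ is
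positive semidefinite, so its largest entry $\beta$ is a diagonal entry
$K_t(p,p)$.  We claim that
\begin{equation}\label{eq:heat}
\beta\leq\max\big(2/N,\ 3/\sqrt t\big)\leq\frac1{nM}.
\end{equation}
This is a standard Nash-type estimate.  Let $u=K_t(p,\cdot)$, and let
$\psi_i$ be orthonormal eigenvectors of the generator, with eigenvalues
$-\lambda_i$.  The Dirichlet energy of $u$ is
$$\sum_i\lambda_ie^{-2\lambda_it}\psi_i(p)^2
\leq\frac1t\sum_ie^{-\lambda_it}\psi_i(p)^2=\frac\beta t.$$
Fewer than $2/\beta$ pairs have $u>\beta/2$.  If $\beta>2/N$, there is
therefore a path of at most $2/\beta$ edges from $p$ to a pair where
$u\leq\beta/2$.  By Cauchy--Schwarz the energy is then at least
$\beta^3/8$, so $\beta^2\leq8/t$.  This proves \eqref{eq:heat}.

For each point $v$ fix $w_v\in G$ with $xw_v=v$ and $\ell(w_v)<n$.  Let
$v'=vW$ be the endpoint of the walk, and put $h=w_vWw_{v'}^{-1}$.  Then
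$h$ fixes $x$, and $\E\|h\|\leq6\eps nM+2\eps n$.  The event $yh=z$
occurs when the lifted walk goes from $(v,yw_v)$ to $(v',zw_{v'})$.
Conditioning on $v$ and summing \eqref{eq:heat} over the $n$ values of
$v'$ bounds its probability by $1/M$.
\end{proof}

We now run the commutator argument of \citet{bbs}, which goes back to
\citet{bochert}; see also the exposition of \citet{hsz}.  We use three
standard facts about permutations $a$ and $b$ with supports $A$ and
$B$.  The commutator $[a,b]$ moves at most $3|A\cap B|$ points.  It is a
$3$-cycle if $|A\cap B|=1$.  It is not the identity if $b$ sends some
point of $A$ outside $A$.  Note also that
\begin{equation}\label{eq:comm}
\big\|[a,a^h]\big\|\leq4\|a\|+4\|h\|.
\end{equation}

\begin{lemma}\label{lem:cycle}
There is a $3$-cycle $c$ with $\|c\|=O(\eps\,nk\log^3n)$.
\end{lemma}

\begin{proof}
Start with the generator $a$ that moves $k$ points, and repeatedly
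replace $a$ by a commutator.  Let $A$ denote the current support.

First suppose that $|A|=\alpha n$ with $1/100<\alpha\leq1/3-\delta$.
By \eqref{eq:uniform}, the random variable $|A\cap AX|$ has mean
$(\alpha^2+o(1))n$ and second moment $(\alpha^4+o(1))n^2$.  So it is at
most $(1+\delta)\alpha^2n$ with probability $1-o(1)$.  The number of
$x\in A$ with $xX\in A$ and $xaX\notin A$ has mean
$(\alpha^2(1-\alpha)+o(1))n$, and is at most $n$.  So such an $x$ exists
with probability at least $1/20000$, and then $[a,a^X]\neq1$, because
$a^X$ sends $xX$ to $xaX$.  By \eqref{eq:X}, we have
$\|X\|\leq10^5\eps\sqrt{t_0}$ with probability at least $1-10^{-5}$.
Choose an outcome for which all three events occur.  Replacing $a$ by
$[a,a^X]$ multiplies the size of the support by at most
$3(1+\delta)\alpha\leq1-2\delta$.

After $O(1)$ such steps the support has size $k_0\leq\min(k,n/100)$.
These steps are needed only if $k>n/100$, so in every case
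\eqref{eq:comm} gives $\|a\|=O(\eps\,nk\log n)$ at this point.

Now put $M=48k_0$, and suppose that $a\neq1$ has $|A|\leq k_0$.  Choose
$x\in A$, and take $h$ from Lemma~\ref{lem:stabilizer}.  Write
$|A\cap Ah|=1+J$.  Then $\E J\leq|A|^2/M$ and
$\Pr[xah\in A]\leq|A|/M\leq1/48$.  By Markov's inequality, some outcome
has
$$J\leq4|A|^2/M,\qquad xah\notin A,\qquad\|h\|\leq32\eps nM.$$
Since $a^h$ sends $x$ to $xah$, the commutator $[a,a^h]$ is not the
identity.  If $J=0$ it is a $3$-cycle, and we stop.  Otherwise it moves
at most $6J\leq24|A|^2/M$ points, and we continue with it in place of
$a$, keeping the same $M$.

The quantity $24|A|/M$ starts at $1/2$, and is replaced by at most its
square at each step that does not stop.  It is always at least $1/n$,
so we stop within $1+\log_2\log_2n$ steps.  By \eqref{eq:comm}, these
steps cost a factor of $O(\log^2n)$.
\end{proof}

Next we spread this $3$-cycle over all the points.  Recall that the
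alternating groups on two intersecting sets, each with at least three
points, generate the alternating group on their union.

\begin{lemma}\label{lem:cells}
The points can be partitioned into cells, each of size $3$, $4$, or
$5$, such that every element of
$$Q=\prod_{\text{cells }B}\Alt(B)$$
has word length $O(n^2k\log^5n)$.
\end{lemma}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:cycle}.  Call a set of three points
\emph{cheap} if it is the support of $c^g$ for some $g$ with
$\ell(g)<n$.  Both $3$-cycles on a cheap set have
$\|\cdot\|\leq\|c\|+2\eps n$, and by transitivity every point lies in a
cheap set.

Choose a maximal family of disjoint cheap sets.  Assign each point to
the member of the family that contains it, if there is one, and
otherwise to a member that meets a cheap set containing it.  This
divides the points into clusters of size at least $3$.  Split each
cluster into cells of size $3$, $4$, or $5$.

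A cell is covered by one member of the family together with at most
five cheap sets that meet it.  The corresponding $3$-cycles generate an
alternating group of bounded degree.  Hence every even permutation $h$
of a cell is a product of $O(1)$ of them, and
$\|h\|\leq C_1\eps\,nk\log^3n$, where $C_1\geq1$ depends only on
$\delta$.  Choose $\eps=1/(2C_1nk\log^3n)$.  Then $R=O(n^2k\log^4n)$, and
Lemma~\ref{lem:length} applies.
\end{proof}

\section{Routing Through the Cells}
\label{sec:routing}

An element of $Q$ rearranges all the cells in parallel.  It remains to
connect the cells to one another, which we do with $O(\log n)$ random
conjugates of $Q$.  The argument is in the spirit of routing by
matchings \citep{acg}, and it controls congestion by the two-phase
scheme of \citet{valiant}.

\begin{lemma}\label{lem:routing}
Let $r=\lceil9\log n\rceil$.  There are $g_1,\dots,g_r\in G$, each with
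$\ell(g_j)\leq L$, such that every even permutation is a product of
$O(r^6)$ elements of the groups $Q_j=g_j^{-1}Qg_j$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ be independent copies of $X$.  Call the images of
the cells under $g_j$ the $j$-cells, and let $\Pi_j$ be the matrix that
averages over each $j$-cell.  It is doubly stochastic, and is an
orthogonal projection.  For $x\neq y$, \eqref{eq:uniform} gives
$$\E\,\Pi_j(x,y)\geq\frac1{2n^2}\sum_{\text{cells }B}\frac{|B|(|B|-1)}{|B|}
\geq\frac1{3n},$$
and the diagonal entries are at least $1/5$.  So $\E\,\Pi_j$ is $1/3$
times the matrix with all entries $1/n$, plus $2/3$ times a doubly
stochastic matrix.  For a row vector $u$ with sum zero, it follows that
$$\E|u\Pi_j|_2^2=u\,(\E\,\Pi_j)\,u^{\mathsf T}\leq\tfrac23|u|_2^2.$$
Applying this $r$ times to each row, we get
$$\E\sum_{x,y}\Big((\Pi_1\cdots\Pi_r)(x,y)-\frac1n\Big)^2
\leq n(2/3)^r=o(n^{-2}).$$
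By this and \eqref{eq:short}, we can fix the $g_j$ so that each has
$\ell(g_j)\leq L$ and all entries of $\Pi_1\cdots\Pi_r$ lie between
$1/(2n)$ and $3/(2n)$.

An even permutation is a product of two permutations of order at most
$2$, which have the same parity.  If both are odd, split off one
transposition from each and combine these two into a middle factor.
Thus it suffices to treat a product $\sigma=\prod_i\sigma_i$, where the
$\sigma_i$ are even permutations with disjoint supports of size at
most $4$.

List the support of each $\sigma_i$ in some order, and make a request
from each point in the list to the next.  A point is the source of at
most one request, and the target of at most one.  Put
$\Pi_{r+j}=\Pi_j$.  Independently for each request $x\to y$, sample a
trajectory of the chain with successive transition matrices
$\Pi_1,\dots,\Pi_{2r}$, started at $x$ and conditioned to end at $y$.
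The probability that it is at $v$ at time $j$ is
$$\frac{(\Pi_1\cdots\Pi_j)(x,v)\;(\Pi_{j+1}\cdots\Pi_{2r})(v,y)}
{(\Pi_1\cdots\Pi_{2r})(x,y)}.$$
The denominator is at least $1/(2n)$.  If $j\leq r$, the second factor
in the numerator is at most $3/(2n)$, and the first factors sum to at
most $1$ over all requests.  If $j\geq r$, the same holds with the two
factors exchanged.  So the expected number of trajectories at $v$ at
time $j$ is at most $3$.

Each step of a trajectory takes place inside a cell of the
corresponding partition, and we say that the trajectory uses this cell.
For a given $v$, the number of trajectories that use a cell containing
$v$ is a sum of independent indicators, with mean at most
$2r\cdot5\cdot3=30r$.  By the Chernoff bound it exceeds $180r$ with
probability at most $2^{-180r}<1/n$.  Fix trajectories for which it is
at most $180r$ for every $v$.

Let $V_i$ be the union of the cells used by the requests of $\sigma_i$.
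Then $V_i$ contains the support of $\sigma_i$, has at most $30r$ points,
and meets $O(r^2)$ of the other sets $V_{i'}$.  We can therefore color
the indices with $O(r^2)$ colors so that sets $V_i$ of the same color
are disjoint.

The cells that make up $V_i$ form a connected family, so their
alternating groups generate $\Alt(V_i)$.  Call the elements of these
cell groups moves.  Since $\Alt(V_i)$ is transitive on $3$-element
subsets, any such subset can be carried to any other by at most
$|V_i|^3$ moves.  So every $3$-cycle on $V_i$ is a product of $O(r^3)$
moves, and hence so is $\sigma_i$.

Fix one color, and pad the words for its $\sigma_i$ with identities so
that they have equal length.  Moves for different $i$ have disjoint
supports, so we may perform all the first moves, then all the second
moves, and so on.  Each such batch lies in $Q_1Q_2\cdots Q_r$.  One
color thus takes $O(r^4)$ factors, and $\sigma$ takes $O(r^6)$.
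\end{proof}

By Lemma~\ref{lem:cells}, each element of each $Q_j$ has word length at
most $2L+O(n^2k\log^5n)$.  If $G=S_n$, then $S$ contains an odd
permutation, so odd permutations need only one extra letter.
Substituting the value of $L$ from \eqref{eq:short} into
Lemma~\ref{lem:routing}, we obtain
$$\diam(G,S)=O\big(n^{5/2}\log^{15/2}n+n^2k\log^{11}n\big),$$
which proves Theorem~\ref{thm:main}.

\section{Remarks}

The term $n^{5/2}$ comes entirely from the time needed to randomize a
pair.  Suppose that $k\leq n/100$, and that some lazy symmetric walk
with steps in $S\cup S^{-1}\cup\{1\}$ has spectral gap $1/\tau$ on pairs.
Then we may take $t_0=\lceil3\tau\log n\rceil$, and the same proof gives
$$\diam(G,S)=O\big((\sqrt{n\tau}+n^2k)\log^{11}n\big).$$
In particular, the conjectured quadratic bound holds up to logarithms
whenever $k$ is bounded and $\tau=O(n^3)$.

Lemmas~\ref{lem:net} and~\ref{lem:pairs} and the estimate
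\eqref{eq:short} use only double transitivity.  So for any generating
set of any doubly transitive group of degree $n$, there is a random word
of length $O(n^{5/2}\log^{3/2}n)$ that sends each pair to a nearly
uniform pair.  Reducing this length to $n^{2+o(1)}$ would give diameter
at most $n^{2+o(1)}$ for every generating set of $S_n$ or $A_n$ that
contains a nonidentity element of bounded support.

We have not tried to minimize the power of $\log n$.  The proof does not
give an efficient algorithm for finding the words, since the test
function $f$ is defined in terms of word length.

\begin{thebibliography}{15}

\bibitem[Alon et~al.(1994)]{acg}
N.~Alon, F.~R.~K. Chung, and R.~L. Graham.
\newblock Routing permutations on graphs via matchings.
\newblock {\em SIAM Journal on Discrete Mathematics}, 7:513--530, 1994.

\bibitem[Babai et~al.(2004)]{bbs}
L.~Babai, R.~Beals, and \'A.~Seress.
\newblock On the diameter of the symmetric group: polynomial bounds.
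\newblock In {\em Proceedings of the Fifteenth Annual ACM-SIAM Symposium
on Discrete Algorithms}, pages 1108--1112, 2004.

\bibitem[Babai and Seress(1992)]{bs}
L.~Babai and \'A.~Seress.
\newblock On the diameter of permutation groups.
\newblock {\em European Journal of Combinatorics}, 13:231--243, 1992.

\bibitem[Ball(1992)]{ball}
K.~Ball.
\newblock Markov chains, {R}iesz transforms and {L}ipschitz maps.
\newblock {\em Geometric and Functional Analysis}, 2:137--172, 1992.

\bibitem[Bamberg et~al.(2014)]{bghhss}
J.~Bamberg, N.~Gill, T.~P. Hayes, H.~A. Helfgott, \'A.~Seress, and
P.~Spiga.
\newblock Bounds on the diameter of {C}ayley graphs of the symmetric group.
\newblock {\em Journal of Algebraic Combinatorics}, 40:1--22, 2014.
arXiv:1205.1596.

\bibitem[Bochert(1892)]{bochert}
A.~Bochert.
\newblock Ueber die {C}lasse der transitiven {S}ubstitutionengruppen.
\newblock {\em Mathematische Annalen}, 40:176--193, 1892.

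\bibitem[Brooks(1981)]{brooks}
R.~Brooks.
\newblock A relation between growth and the spectrum of the {L}aplacian.
\newblock {\em Mathematische Zeitschrift}, 178:501--508, 1981.

\bibitem[Buci\'c et~al.(2026)]{bhk}
Buci\'c, He, and Ku\v{c}er\'ak.
\newblock Theorem on the polynomial diameter of alternating groups, as
quoted in Theorem~A.17 of {\em Superpolylogarithmic lower bound for the
separating words problem}, 2026. arXiv:2612.21244.

\bibitem[Carne(1985)]{carne}
T.~K. Carne.
\newblock A transmutation formula for {M}arkov chains.
\newblock {\em Bulletin des Sciences Math\'ematiques}, 109:399--405, 1985.

\bibitem[Diaconis and Stroock(1991)]{ds}
P.~Diaconis and D.~Stroock.
\newblock Geometric bounds for eigenvalues of {M}arkov chains.
\newblock {\em The Annals of Applied Probability}, 1:36--61, 1991.

\bibitem[Driscoll and Furst(1987)]{df}
J.~R. Driscoll and M.~L. Furst.
\newblock Computing short generator sequences.
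\newblock {\em Information and Computation}, 72:117--132, 1987.

\bibitem[Helfgott and Seress(2014)]{hs}
H.~A. Helfgott and \'A.~Seress.
\newblock On the diameter of permutation groups.
\newblock {\em Annals of Mathematics}, 179:611--658, 2014.

\bibitem[Helfgott et~al.(2015)]{hsz}
H.~A. Helfgott, \'A.~Seress, and A.~Zuk.
\newblock Random generators of the symmetric group: diameter, mixing time
and spectral gap.
\newblock {\em Journal of Algebra}, 421:349--368, 2015. arXiv:1311.6742.

\bibitem[Valiant(1982)]{valiant}
L.~G. Valiant.
\newblock A scheme for fast parallel communication.
\newblock {\em SIAM Journal on Computing}, 11:350--361, 1982.

\bibitem[Varopoulos(1985)]{varopoulos}
N.~Th. Varopoulos.
\newblock Long range estimates for {M}arkov chains.
\newblock {\em Bulletin des Sciences Math\'ematiques}, 109:225--252, 1985.

\end{thebibliography}

\end{document}
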